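\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hcY}{\widehat{\mathcal{Y}}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\indi}{\mathds{1}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Limits of Assumption-free Tests\\ for Algorithm Performance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

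\begin{abstract}
How much data is needed to certify that a learning algorithm has low risk, if we can run the algorithm but cannot inspect it? Luo and Barber proved that every assumption-free test has low power unless the available sample size $N$ is many times the training size $n$. We give a proof of less than a page, with the same hypotheses and constants. Like the original, it plants a data point that makes the algorithm return a bad model. The original proof first finds a sufficiently rare point, and then tracks the errors caused by removing that point from the distribution. We show that neither task is necessary: if risk is measured downward from its maximum, one inequality places the planted problem in the null hypothesis for \emph{every} choice of the point. The argument also recovers the hardness results for stable algorithms, unbounded losses, and algorithm comparison, and it gives a bound for finite data spaces.
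\end{abstract}

\section{Introduction}\label{sec:intro}
Choosing a learning method requires some way of judging its performance, and it has long been recognized that judging an algorithm differs from judging one model fitted by that algorithm \citep{dietterich}. When the loss is bounded, a holdout set is enough to judge a fitted model. Can a limited sample also tell us how the algorithm performs on average over training sets?

\citet{LBa} showed that, without assumptions on the algorithm or the distribution, it can tell us very little. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Problem formulation: testing the risk of an algorithm}
Let $P$ be a distribution on $\cZ=\cX\times\cY$, and let $\ell:\hcY\times\cY\to[0,\infty)$ be a loss. A \emph{model} is a function $f:\cX\to\hcY$. We write
\[
R_P(f)=\bbE_P[\ell(f(X),Y)],\qquad R_P^{\max}=\sup_f R_P(f).
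\]
An \emph{algorithm} $\cA$ maps a finite data set $\cD\in\bigcup_{m\ge0}\cZ^m$ and a seed $\xi\in[0,1]$ to a model $\cA(\cD;\xi)$. Under $\bbP_P$ and $\bbE_P$, the data set $\cD_m=((X_i,Y_i))_{i\le m}$ is i.i.d.\ from $P$, and $\xi$ is uniform and independent of the data. The risk of $\cA$ at training size $n$ is
\[
R_{P,n}(\cA)=\bbE_P\big[R_P(\cA(\cD_n;\xi))\big].
\]

Throughout, we fix $n,N\ge1$, a level $\alpha\in(0,1)$, and a threshold $\tau>0$. Given $\cD_N$, we wish to test
\[
H_0:\,R_{P,n}(\cA)\ge\tau\quad\text{versus}\quad H_1:\,R_{P,n}(\cA)<\tau.
\]
A test $\hT$, whose output is $1$ when it rejects, has \emph{assumption-free validity} if
\begin{equation}\label{eq:valid}
\bbP_P(\hT(\cA,\cD_N)=1)\le\alpha\quad\text{for all $\cA,P$ with $R_{P,n}(\cA)\ge\tau$}.
\end{equation}

\subsection{Overview of contributions}
We prove the power bound of \citet[Theorem 1]{LBa} at full strength, along with its extension to stable algorithms (their Theorem 4).\footnote{Numbered references to \citet{LBa} follow the revised arXiv version.} The only outside tools are Bernoulli's inequality and dominated convergence.

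We keep the idea of planting a point that triggers a bad model, which is due to \citet{KB} and \citet{LBa}. Our contribution is the analysis. We work with the nonnegative gap $R_P^{\max}-R_P(f)$ in place of the risk, and obtain a bound that does not depend on the planted point. This removes the lemma on rare points, the auxiliary conditional distribution, and the perturbation estimates of the original proof. Remark~\ref{rem:compare} compares the two arguments.

\textbf{Organization.} Section~\ref{sec:background} defines black-box tests and reviews earlier work. Section~\ref{sec:eval} states the main theorem and explains the proof. Sections~\ref{sec:stability} and~\ref{sec:compare} treat stability and algorithm comparison, and Section~\ref{sec:discussion} concludes. The complete proof of the main theorem is Appendix~\ref{app:main}, and the remaining proofs are in Appendix~\ref{app:other}.

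\section{Background}\label{sec:background}

\subsection{Black-box tests}
The following restates Definition 1 of \citet{LBa}, with the test's random seeds collected into one variable $\zeta$. As in that paper, we take the functions and events under discussion to be measurable, including single points of $\cZ$.

\begin{Definition}[Black-box test]\label{def:bb}
A black-box test $\hT$ is given an algorithm $\cA$, a data set $\cD$, and independent randomness $\zeta$. In round $r=1,2,\dots$, it submits a finite data set $\cD^{(r)}$ and a seed $\xi^{(r)}$, and receives the model $\cA(\cD^{(r)};\xi^{(r)})$. After an almost surely finite number of rounds, it stops and outputs $\hT(\cA,\cD)\in\{0,1\}$. Each query, each decision whether to stop, and the output are functions of $\cD$, $\zeta$, and the queries and models seen so far.
\end{Definition}

We write $z\in\cD$ if some entry of $\cD$ equals $z$. We let $Q\subseteq\cZ$ denote the set of points that occur in any data set submitted during the run $\hT(\cA,\cD_N)$. This random set is almost surely finite, although its size need not be bounded.

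\subsection{Related literature}
Proving impossibility by mixing a little extra mass into a distribution goes back to \citet{BS}. \citet{KB} introduced the black-box framework used here, and bounded the power of tests for algorithmic stability by perturbing the distribution and the algorithm together. \citet{LBa} adapted this construction to risk. Theirs is the only earlier proof of Theorem~\ref{thm:main} that we know of.

In later work on testing stability under a computational budget, \citet[Section 5.1]{LBb} bound the power on one event for each possible response value, and then combine these bounds. The last step of our proof, and our bound for finite spaces, follow the same pattern. The gap inequality is what lets us apply this pattern to risk.

Hidden triggers also appear in the lower bounds of \citet{srivastava} for the safety evaluation of a fixed model. For positive results on cross-validation under stability assumptions, see \citet{AZ} and \citet{bayle}.

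\section{Results for algorithm evaluation}\label{sec:eval}

\subsection{The power bound for bounded loss}

\begin{Theorem}[{\citealp[Theorem 1]{LBa}}]\label{thm:main}
Suppose that $\cZ$ is infinite and $0\le\ell\le B$. Let $\hT$ be a black-box test satisfying~\eqref{eq:valid}, and put $\tilde\tau=\tau(1+\frac{\alpha^{-1}-1}{N})$. For all $\cA,P$ with $R_{P,n}(\cA)<\tau$ and $\tilde\tau<R_P^{\max}$,
\begin{equation}\label{eq:bound}
\bbP_P(\hT(\cA,\cD_N)=1)\le\left[\alpha\left(1+\frac{\tilde\tau-R_{P,n}(\cA)}{R_P^{\max}-\tilde\tau}\right)^{N/n}\right]\wedge1.
\end{equation}
\end{Theorem}

Here is the idea of the proof. Replace $P$ by $tP+(1-t)\delta_z$, and make the algorithm return a nearly worst model whenever its training set contains $z$. Consider the gap between $R_P^{\max}$ and the $P$-risk of the fitted model. Training sets that contain $z$ now have almost no gap, while all other training sets have their probability multiplied by exactly $t^n$. So, whichever point $z$ we use, the expected gap shrinks to at most about $t^n$ times its former value. For a suitable $t$, this puts us in the null hypothesis.

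On the other hand, a run of the test that never submits $z$ keeps at least a fraction $t^N$ of its probability. Each run submits only finitely many points, so the power is at most $\alpha t^{-N}$.

\begin{Remark}[Comparison with the original proof]\label{rem:compare}
Leaving aside its verification of stability, the proof in \citet[Appendices B.1 and B.4]{LBa} has four components that we do not use.
\begin{enumerate}
\item A lemma, proved by truncating the number of rounds and the size of each query and then counting, supplies a point $z_*$ that appears with probability at most $\epsilon$.
\item The distribution $P$ is conditioned on avoiding $z_*$, which gives a third distribution $P_*$, and the new risk is bounded in terms of risks under $P_*$.
\item Two perturbation estimates convert the risks under $P_*$ back to risks under $P$, with errors depending on $\epsilon$, $n$, and $B$.
\item The mixture weight is left free, with slack to absorb these errors, and is optimized after $\epsilon\to0$.
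\end{enumerate}
Inequality~\eqref{eq:gap} below replaces items 2 and 3, and allows one explicit mixture weight. Since it holds for every $z$, no point has to be selected in advance. Item 1 is then replaced by the fact that a sequence of distinct points eventually leaves any finite set.
\end{Remark}

\begin{Remark}[Deterministic algorithms]
Our modified algorithms are deterministic whenever $\cA$ is. The proof therefore also gives the variant in \citet[Remark 2]{LBa}, where both validity and the conclusion are restricted to deterministic algorithms.
\end{Remark}

\subsection{Finite data spaces}
Because the planted point need not be rare, the proof also applies to finite spaces under a computational budget. \citet[Remark 3]{LBa} left this setting for future work, and \citet{LBb} proved bounds of the following form for tests of stability.

\begin{Proposition}\label{prop:finite}
In Theorem~\ref{thm:main}, suppose instead that $\cZ$ is finite and that $|Q|\le K$ almost surely, for a constant $K<|\cZ|$. Then~\eqref{eq:bound} holds with the leading factor $\alpha$ replaced by $\alpha/(1-K/|\cZ|)$.
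\end{Proposition}

\subsection{A note on unbounded loss}
With an unbounded loss, an arbitrarily small perturbation reaches the null hypothesis.

\begin{Theorem}[{\citealp[Theorem 3]{LBa}}]\label{thm:unbounded}
Suppose that $\cZ$ is infinite and $\sup\ell=\infty$. Every black-box test satisfying~\eqref{eq:valid} has $\bbP_P(\hT(\cA,\cD_N)=1)\le\alpha$ for all $\cA,P$.
\end{Theorem}

\section{The role of stability}\label{sec:stability}
One might hope to gain power by asking for validity only over stable algorithms. We measure stability as \citet{LBa} do; see \citet{BE} for related notions.

\begin{Definition}[$\ell_q$-stability]\label{def:stability}
Let $\hf_n=\cA(\cD_n;\xi)$, and let $\hf_n^{-j}$ be fitted with the same seed after deleting the $j$th training point. For $q\ge1$, define
\[
W_j(\cA)=\big|\ell(\hf_n(X_{n+1}),Y_{n+1})-\ell(\hf_n^{-j}(X_{n+1}),Y_{n+1})\big|^q,
\qquad
\beta_q(\cA,P,n)=\max_{1\le j\le n}\bbE_P[W_j(\cA)]^{1/q}.
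\]
\end{Definition}

\begin{Theorem}[{\citealp[Theorem 4]{LBa}}]\label{thm:stable}
Suppose that $\cZ$ is infinite and $0\le\ell\le B$. Let $q\ge1$ and $\gamma\ge2B/n^{1/q}$. Let $\hT$ be a black-box test for which~\eqref{eq:valid} is required only of pairs with $\beta_q(\cA,P,n)\le\gamma$. Then~\eqref{eq:bound} holds for all $\cA,P$ with $\beta_q(\cA,P,n)\le\gamma$, $R_{P,n}(\cA)<\tau$, and $\tilde\tau<R_P^{\max}$.
\end{Theorem}

The proof adds one check to that of Theorem~\ref{thm:main}: the modified algorithm must remain stable for infinitely many choices of the planted point.

\section{Comparing two algorithms}\label{sec:compare}
Let $\psi:\hcY\times\hcY\times\cY\to[-B,B]$ be antisymmetric in its first two arguments. Define
\[
\Delta_P(f_0,f_1)=\bbE_P[\psi(f_0(X),f_1(X),Y)],\qquad \Delta_P^{\max}=\sup_{f_0,f_1}\Delta_P(f_0,f_1),
\]
and $\Delta_{P,n}(\cA_0,\cA_1)=\bbE_P[\Delta_P(\cA_0(\cD_n;\xi),\cA_1(\cD_n;\xi))]$. A black-box test now receives both fitted models in each round. The joint stability $\beta_q(\cA_0,\cA_1,P,n)$ is defined as in Definition~\ref{def:stability}, with the loss replaced by $\psi$ evaluated at the two predictions.

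\begin{Theorem}[{\citealp[Theorems 5--7]{LBa}}]\label{thm:compare}
Suppose that $\cZ$ is infinite, let $q\ge1$, and let $\cC$ be one of these classes of triples $(\cA_0,\cA_1,P)$:
\begin{enumerate}
\item[(a)] all triples;
\item[(b)] those with $\beta_q(\cA_l,P,n)\le\gamma$ for $l=0,1$, where $\gamma\ge2B/n^{1/q}$ and $\psi(y',y'',y)=\ell(y',y)-\ell(y'',y)$ for a loss $0\le\ell\le B$;
\item[(c)] those with $\beta_q(\cA_0,\cA_1,P,n)\le\gamma$, where $\gamma\ge4B/n^{1/q}$.
\end{enumerate}
Let $\hT$ be a black-box test that rejects with probability at most $\alpha$ on each triple in $\cC$ with $\Delta_{P,n}(\cA_0,\cA_1)\le0$. Put $b=B(\alpha^{-1}-1)/N$. For each triple in $\cC$ with $\Delta_{P,n}(\cA_0,\cA_1)>0$ and $\Delta_P^{\max}>b$,
\[
\bbP_P(\hT(\cA_0,\cA_1,\cD_N)=1)\le\left[\alpha\left(1+\frac{\Delta_{P,n}(\cA_0,\cA_1)+b}{\Delta_P^{\max}-b}\right)^{N/n}\right]\wedge1.
\]
\end{Theorem}

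We use Luo and Barber's reduction from comparison to evaluation. They prove case (b) by a separate risk calculation, whereas here the reduction handles all three cases.

\section{Discussion}\label{sec:discussion}
The original proof asks the planted point to be rare in two senses: it should have little mass under $P$, and the test should seldom query it. We have seen that the risk calculation needs neither property. The size of $\cZ$ enters the proof of Theorem~\ref{thm:main} only in its last two sentences. The exponent $N/n$ comes from using one comparison of product measures twice, for the $n$ training points and for the $N$ observed points.

The mass of the planted point does still matter in our stability calculation. For this reason Proposition~\ref{prop:finite} is stated without a stability constraint, and we have not examined whether it is sharp when $K$ is comparable to $|\cZ|$.

\appendix

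\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Step 1: the construction.}
Write $M=R_P^{\max}$ and $R=R_{P,n}(\cA)$, so that $R<\tilde\tau<M$. Define $t\in(0,1)$ by
\[
t^n(M-R)=M-\tilde\tau.
\]
We must show that the power is at most $\alpha t^{-N}$, so we may assume $t^N>\alpha$. Bernoulli's inequality $\alpha^{-1/N}\le1+(\alpha^{-1}-1)/N$ then gives $\tau/t<\tilde\tau$.

The \emph{gap} $G(h)=M-R_P(h)$ of a model $h$ is nonnegative and has infimum zero, so we can fix a model $f$ with $G(f)\le\tilde\tau-\tau/t$. For each $z\in\cZ$, set
\begin{equation}\label{eq:construction}
P_z=tP+(1-t)\delta_z,\qquad
\cA_z(\cD;\xi)=\begin{cases}f,&z\in\cD,\\ \cA(\cD;\xi),&z\notin\cD.\end{cases}
\end{equation}
As measures, $P_z\ge tP$, with equality on $\cZ\setminus\{z\}$. Taking $m$-fold products,
\begin{equation}\label{eq:product}
P_z^m\ge t^mP^m,\quad\text{with equality on data sets that do not contain $z$}.
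\end{equation}

\paragraph{Step 2: every pair $(\cA_z,P_z)$ satisfies the null.}
Split according to whether $z\in\cD_n$. By the equality in~\eqref{eq:product}, and then by $G\ge0$,
\begin{equation}\label{eq:gap}
\begin{split}
\bbE_{P_z}\big[G(\cA_z(\cD_n;\xi))\big]
&\le G(f)+t^n\,\bbE_P\big[G(\cA(\cD_n;\xi))\,\indi_{z\notin\cD_n}\big]\\
&\le G(f)+t^n(M-R)\ \le\ M-\tau/t.
\end{split}
\end{equation}
Since $\ell\ge0$, every model $h$ satisfies $R_{P_z}(h)\ge tR_P(h)=t(M-G(h))$. Taking $h=\cA_z(\cD_n;\xi)$ and averaging under $P_z$ gives $R_{P_z,n}(\cA_z)\ge\tau$.

\paragraph{Step 3: bounding the power.}
Run $\hT$ on $\cA$ and on $\cA_z$ with the same $\cD_N$ and $\zeta$, and recall that $Q$ is the set of points submitted in the first run. If $z\notin Q$, then by induction on the round, the two runs make the same queries, receive the same models, and stop with the same output. Validity and~\eqref{eq:product} therefore give
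\begin{equation}\label{eq:power}
\begin{split}
\alpha\ \ge\ \bbP_{P_z}(\hT(\cA_z,\cD_N)=1)
&\ge t^N\,\bbP_P(\hT(\cA_z,\cD_N)=1)\\
&\ge t^N\,\bbP_P(\hT(\cA,\cD_N)=1,\ z\notin Q).
\end{split}
\end{equation}
Take any sequence of distinct points $z_1,z_2,\ldots\in\cZ$. Since $Q$ is finite, $\indi_{z_k\notin Q}\to1$ almost surely, and dominated convergence yields $\alpha\ge t^N\,\bbP_P(\hT(\cA,\cD_N)=1)$.\qed

\section{Additional proofs}\label{app:other}
Step 3 bounds the power by $\alpha t^{-N}$ whenever the following hold for infinitely many $z$: we have $P_z\ge tP$, the algorithm $\cA_z$ agrees with $\cA$ on data sets without $z$, and $\hT$ rejects at $(\cA_z,P_z)$ with probability at most $\alpha$. We use it in this form below.

\subsection{Proof of Proposition~\ref{prop:finite}}
The claim is again trivial if $t^N\le\alpha$. Otherwise~\eqref{eq:power} holds for every $z$, since its derivation did not use the size of $\cZ$. Averaging over $z\in\cZ$ gives
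\[
\alpha t^{-N}\ge\bbE_P\left[\indi_{\hT(\cA,\cD_N)=1}\left(1-\frac{|Q|}{|\cZ|}\right)\right]
\ge\left(1-\frac{K}{|\cZ|}\right)\bbP_P(\hT(\cA,\cD_N)=1),
\]
as required.\qed

\subsection{Proof of Theorem~\ref{thm:unbounded}}
As in \citet{LBa}, we plant a costly response as well as a trigger. Fix $t\in(0,1)$, and choose $\hy_0$ and $w=(x_0,y_0)$ with $\ell(\hy_0,y_0)\ge4\tau/(1-t)^2$. Define $\cA_z$ by~\eqref{eq:construction} with $f\equiv\hy_0$, and let $P_z=tP+\frac{1-t}{2}(\delta_z+\delta_w)$. With probability at least $(1-t)^2/4$, the first training point is $z$ and the test point is $w$. Hence $R_{P_z,n}(\cA_z)\ge\tau$ for every $z$. Step 3 bounds the power by $\alpha t^{-N}$, and we let $t\uparrow1$.\qed

\subsection{Proof of Theorem~\ref{thm:stable}}
Steps 1 and 2 are unchanged. To apply Step 3, it suffices to show that for distinct points $z_1,z_2,\dots$,
\begin{equation}\label{eq:stable}
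\beta_q(\cA_{z_k},P_{z_k},n)\le\gamma\quad\text{for all large $k$}.
\end{equation}
We prove this for any $t\in(0,1)$ and any model $f$ in~\eqref{eq:construction}, using the case distinction of \citet{LBa}. Note that $B>0$, so the hypothesis on $\gamma$ implies $\gamma^q>2B^q/(n+1)$.

Fix $j$, and let $s=t(1-P(\{z\}))$ be the probability that a draw from $P_z$ differs from $z$. If $z\notin\cD_{n+1}$, then $W_j(\cA_z)=W_j(\cA)$. If $z$ is among the $n-1$ training points other than the $j$th, then both fitted models are $f$, and $W_j(\cA_z)=0$. The remaining case has probability $s^{n-1}-s^{n+1}$, and there $W_j(\cA_z)\le B^q$. By~\eqref{eq:product},
\[
\beta_q(\cA_z,P_z,n)^q\le t^{n+1}\gamma^q+(s^{n-1}-s^{n+1})B^q.
\]
Since $\sum_kP(\{z_k\})\le1$, we have $s\to t$ along $z=z_k$. The right-hand side therefore converges to
\[
t^{n+1}\gamma^q+(t^{n-1}-t^{n+1})B^q\ \le\ t^{n+1}\gamma^q+(1-t^{n+1})\frac{2B^q}{n+1}\ <\ \gamma^q.
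\]
The first inequality holds because $t^{n-1}-t^{n+1}$ is the sum of the two smallest of the $n+1$ terms in $1-t^{n+1}=\sum_{i=0}^nt^i(1-t)$. This proves~\eqref{eq:stable}.\qed

\subsection{Proof of Theorem~\ref{thm:compare}}
Pairs $\cA=(\cA_0,\cA_1)$ are exactly the algorithms with predictions in $\hcY\times\hcY$. Give them the loss $B-\psi\in[0,2B]$, and take $\tau=B>0$. Then
\[
R_{P,n}(\cA)=B-\Delta_{P,n}(\cA_0,\cA_1),\qquad R_P^{\max}=B+\Delta_P^{\max},\qquad\tilde\tau=B+b,
\]
where the second identity uses antisymmetry. The two null hypotheses coincide, and~\eqref{eq:bound} becomes the claimed bound. So case (a) follows from Theorem~\ref{thm:main}, and case (c) from Theorem~\ref{thm:stable}, each with $2B$ in place of $B$.

For case (b), apply Steps 1 and 2 to the pair, obtaining $t$ and $f=(f_0,f_1)$. Component $l$ of $\cA_z$ is the modification~\eqref{eq:construction} of $\cA_l$ by the model $f_l$. Applying~\eqref{eq:stable} to each component, with the loss $\ell$, shows that the modified triple lies in $\cC$ for $z=z_k$ and all large $k$. Step 3 completes the proof.\qed

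\end{document}
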